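\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\DeclareMathOperator{\inj}{inj}
\newcommand{\chinj}{\chi'_{\inj}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\title{Short proofs for injective edge colorings \\ and the oriented chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An \emph{oriented coloring} of an oriented graph is a proper vertex coloring in which all arcs between two color classes point the same way. Bradshaw, Clow, and Xu proved that every orientation of a graph of large Euler genus $g$ has an oriented coloring with at most $g^{6400}$ colors, and Clow lowered this bound to $O(g\log g)$. We give a short proof that uses only Euler's formula, an averaging argument, and a union bound. It yields the bound $O(g/\log g)$, which has the optimal order. We also give short proofs of the two theorems of Bradshaw, Clow, and Xu on the injective chromatic index, in the stronger forms $O(d^2\log\Delta)$ for $d$-degenerate graphs of maximum degree $\Delta$ and $3g+O(g^{9/10})$ for graphs of Euler genus $g$.
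\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background: Injective chromatic index}
An edge coloring of a graph $G$ is \emph{injective} if two distinct edges receive different colors whenever some third edge has one end in each of them. The least number of colors in such a coloring is the \emph{injective chromatic index} $\chinj(G)$. This parameter goes back to Cardoso, Cerdeira, Cruz, and Dominic \cite{Cardoso}. Axenovich, D\"orr, Rollin, and Ueckerdt \cite{ADRU} studied it as the induced star arboricity and bounded it in terms of the acyclic chromatic number.

Kostochka, Raspaud, and Xu \cite{KRX} used random vertex sets to show that $\chinj(G)=O(\chi(G)\Delta\log\Delta)$ when $G$ has maximum degree $\Delta$. Bradshaw, Clow, and Xu developed this method for sparse graphs.

\begin{theorem}[{\cite[Theorems 1.4 and 1.5]{BCX}}]
\label{thm:BCXinj}
Every $d$-degenerate graph $G$ of maximum degree $\Delta$ satisfies $\chinj(G)=O(d^3\log\Delta)$. Every graph $G$ of Euler genus $g$ satisfies $\chinj(G)\le(3+o(1))g$.
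\end{theorem}

\subsection{Background: Oriented chromatic number}
The \emph{oriented chromatic number} $\chi_o(G)$ is the least $k$ such that every orientation of $G$ has a proper vertex coloring with $k$ colors in which all arcs between any two color classes point the same way. Bounds on $\chi_o(G)$ in terms of the Euler genus $g$ were first derived from acyclic colorings \cite{RS,KSZ}. Aravind and Subramanian \cite{AS} obtained $2^{O(g^{1/2+\varepsilon})}$ and conjectured $2^{O(\sqrt g)}$. Bradshaw, Clow, and Xu settled the conjecture with the following theorem, which is our main subject.

\begin{theorem}[{\cite[Theorem 1.6]{BCX}}]
\label{thm:BCXor}
For all sufficiently large $g$, every graph $G$ of Euler genus $g$ satisfies $\chi_o(G)\le g^{6400}$.
\end{theorem}

Their proof removes the edges of a dense core of $G$. It colors the remaining edges injectively, using separating set families, a partition into induced star forests, and colorings of clique graphs of embedded hypergraphs. It then applies the inequality $\chi_o\le4^{\chinj}$ and restores the core. Clow \cite{Clow} found a second proof, based on reducible configurations, $2$-dipath colorings, random multipartite targets, and discharging. His bounds, recorded as the best known in \cite{ClowMAD}, are as follows.

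\begin{theorem}[\cite{Clow}]
\label{thm:Clow}
The maximum of $\chi_o(G)$ over the graphs $G$ of Euler genus at most $g$ is $\Omega(g/\log g)$ and $O(g\log g)$.
\end{theorem}

\subsection{Our results}
We give direct proofs of stronger forms of Theorems \ref{thm:BCXinj} and \ref{thm:BCXor}. No result of \cite{BCX} or \cite{Clow} is used in them. Sections \ref{sec:deg} and \ref{sec:gen} treat the injective chromatic index.

\begin{theorem}
\label{thm:degen}
Every $d$-degenerate graph $G$ of maximum degree $\Delta\ge2$ satisfies
\[\chinj(G)\le\lceil 24e\,d^2\log\Delta\rceil.\]
\end{theorem}

\begin{theorem}
\label{thm:genus}
As $g\to\infty$, every graph $G$ of Euler genus at most $g$ satisfies
\[\chinj(G)\le 3g+O(g^{9/10}).\]
\end{theorem}

Section \ref{sec:oriented} contains our main result. It implies Theorem \ref{thm:BCXor} and matches the lower bound in Theorem \ref{thm:Clow} up to a constant factor.

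\begin{theorem}
\label{thm:oriented}
For all sufficiently large $g$, every graph $G$ of Euler genus at most $g$ satisfies
\[\chi_o(G)\le\frac{50\,g}{\log_2 g}.\]
\end{theorem}

The whole proof of Theorem \ref{thm:oriented} consists of Lemmas \ref{lem:pairs} and \ref{lem:order} and Section \ref{sec:oriented}. A greedy oriented coloring meets two obstacles: a vertex may have many colored neighbors, and two of these neighbors may share a color while being joined to it in opposite directions. We choose one vertex order that controls both obstacles outside a small initial set. The vertices of that set get private colors, and the others are colored in a single greedy pass.

The ingredients have a history. Orders in which few earlier vertices share a later neighbor with a given vertex were introduced by Chen and Schelp \cite{CS}. They were related to subdivisions by R\"odl and Thomas \cite{RT} and generalized in \cite{KY,Zhu}. Lemma \ref{lem:order} is a version of this idea with an exceptional set. Private colors for a dense core appear in \cite{BCX,Clow}. Greedy maps into a random oriented graph are due to Kostochka, Sopena, and Zhu \cite{KSZ}, and Clow \cite{ClowMAD} combines them with a count of common neighbors for degenerate graphs. The use of random sets and the Local Lemma in Section \ref{sec:deg} follows \cite{KRX,BCX}. Coloring an edge by the colors of its ends, as in Section \ref{sec:gen}, is in the spirit of \cite{ADRU}. Our contribution is to combine these ideas so that the intermediate constructions of \cite{BCX,Clow} are no longer needed.

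\subsection{Notation and preliminaries}
Graphs are finite and simple, and $\log$ is the natural logarithm. An \emph{oriented graph} is an orientation of a graph, and $N^+(v)$ is the set of out-neighbors of $v$. An arc-preserving map from one oriented graph to another is an oriented coloring of the first, since the second has no loops and no pair of opposite arcs.

We use two standard facts about surfaces (see \cite{MT}). First, if a graph of Euler genus at most $g$ contains a subdivision of $H$, then $H$ has Euler genus at most $g$. Second, Euler's formula gives
\begin{equation}
\label{eq:euler}
|E(H)|\le3(|V(H)|+g)
\end{equation}
for every graph $H$ of Euler genus at most $g$.

\section{Injective edge colorings of degenerate graphs}
\label{sec:deg}

In this section we prove Theorem \ref{thm:degen}. Each color class is read off from one random vertex set. We need the symmetric Lov\'asz Local Lemma, which is used nowhere else in the paper.

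\begin{lemma}[{\cite{EL}; see \cite[Corollary 5.1.2]{AlonSpencer}}]
\label{lem:LLL}
Consider finitely many events, each of probability at most $p$ and each mutually independent of all but at most $D-1$ of the others. If $epD\le1$, then with positive probability none of them occurs.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:degen}]
Orient $G$ so that every out-degree is at most $d$. For an arc $f=xa$, let
\[R(f)=\{x,a\}\cup N^+(x)\cup N^+(a).\]
Then $|R(f)|\le 2d+1$ and $|R(f)|\le2\Delta$. Say that a vertex set $S$ \emph{selects} $f$ if $S\cap R(f)=\{x,a\}$.

Suppose that $S$ selects both $f$ and $f'$, and that an arc $h$ has its tail in $f$ and its head in $f'$. The head of $h$ lies in $S\cap R(f)$, so $h=f$. By symmetry, no third edge joins two edges selected by the same set. It therefore suffices to find $t=\lceil24e\,d^2\log\Delta\rceil$ sets $S_1,\dots,S_t$ that together select every edge, and to color each edge with the index of a set selecting it.

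Put each vertex in each $S_i$ independently with probability $\frac1{2d}$. A given $S_i$ selects $f$ with probability at least
\[\frac1{4d^2}\left(1-\frac1{2d}\right)^{2d-1}\ge\frac1{4ed^2}.\]
Hence the event that no $S_i$ selects $f$ has probability at most $\exp(-t/(4ed^2))\le\Delta^{-6}$. This event depends only on the choices made at $R(f)$. If $w\in R(f')$, then $f'$ has an end adjacent to $w$, so each vertex $w$ lies in $R(f')$ for at most $\Delta^2$ edges $f'$. Thus $R(f)$ meets $R(f')$ for at most $2\Delta^3$ edges $f'$, including $f$ itself. Since $e\cdot\Delta^{-6}\cdot2\Delta^3<1$, Lemma \ref{lem:LLL} gives the required sets.
\end{proof}

\section{Injective edge colorings of graphs of bounded genus}
\label{sec:gen}

In this section we construct the vertex order behind both of our genus bounds, and then we prove Theorem \ref{thm:genus}. For $W\subseteq V(G)$, let $H_W$ be the graph on $W$ in which two vertices are adjacent when they have a common neighbor in $V(G)\setminus W$.

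\begin{lemma}
\label{lem:pairs}
Let $G$ have Euler genus at most $g$, and let $W\subseteq V(G)$. If every vertex outside $W$ has at most $d$ neighbors in $W$, then $|E(H_W)|\le3d^2(|W|+g)$.
\end{lemma}

\begin{proof}
Say that a vertex $x\notin W$ \emph{covers} the pairs of its neighbors in $W$. Take a minimal set $X\subseteq V(G)\setminus W$ that covers all edges of $H_W$. Each $x\in X$ covers an edge $f_x$ that no other member of $X$ covers. The edges $f_x$ are distinct, and $G$ contains a subdivision of the graph $(W,\{f_x:x\in X\})$, with $f_x$ subdivided by $x$. Hence $|X|\le3(|W|+g)$ by \eqref{eq:euler}. Each $x\in X$ covers at most $d^2$ edges, and the bound follows.
\end{proof}

Suppose that $V(G)$ is linearly ordered and that $U$ is an initial segment. The \emph{parents} of a vertex $v\notin U$ are its earlier neighbors, and vertices of $U$ have no parents. Two distinct vertices are \emph{partners} if they are parents of the same vertex.

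\begin{lemma}
\label{lem:order}
Let $G$ have Euler genus at most $g$, and let $d\ge24$. Then $V(G)$ has a linear order with an initial segment $U$ such that $|U|\le24g/d$ and every vertex outside $U$ has at most $d$ parents and at most $d^3$ earlier partners.
\end{lemma}

\begin{proof}
We fill the positions from last to first. Let $W$ be the set of unplaced vertices, initially $V(G)$. We maintain the property that every vertex outside $W$ has at most $d$ neighbors in $W$. As long as $|W|>24g/d$, inequality \eqref{eq:euler} and Lemma \ref{lem:pairs} give
\[\sum_{v\in W}\left(\deg_{G[W]}(v)+\frac{\deg_{H_W}(v)}{d^2}\right)\le12|W|+12g\le d|W|.\]
So some $v\in W$ has degree at most $d$ in $G[W]$ and at most $d^3$ in $H_W$. Place $v$ in the last free position. Its parents will be its neighbors in $G[W]$. An earlier partner of $v$ lies in $W$ and shares with $v$ a neighbor later than $v$, so it is a neighbor of $v$ in $H_W$. Thus $v$ meets both bounds, and deleting $v$ from $W$ preserves our property. Once $|W|\le24g/d$, let $U=W$ and order $U$ arbitrarily.
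\end{proof}

For Theorem \ref{thm:genus}, we color the vertices along this order and label each edge outside $G[U]$ with the colors of its ends.

\begin{proof}[Proof of Theorem \ref{thm:genus}]
Let $g$ be large, and apply Lemma \ref{lem:order} with $d=\lceil g^{1/10}\rceil$. By \eqref{eq:euler} and Lemma \ref{lem:pairs}, the graph $G[U]\cup H_U$ has $O(d^2g)$ edges. A graph of chromatic number $q$ has at least $\binom q2$ edges, so $G[U]\cup H_U$ has a proper coloring $\psi$ with $q=O(d\sqrt g)$ colors. Extend $\psi$ along the order using $k=d^3+d^2+d+1$ new colors, so that each vertex outside $U$ avoids the colors of its parents, its parents' parents, and its earlier partners. Then $\psi$ is a proper coloring of $G$ in which partners have different colors.

Give each edge of $G[U]$ a private color. Every other edge joins a vertex $x\notin U$ to a parent $a$ of $x$, and we color it with the ordered pair $(\psi(x),\psi(a))$. By \eqref{eq:euler}, the number of colors is at most
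\[3(|U|+g)+k(k+q)=3g+O\left(g/d+d^6+d^4\sqrt g\right)=3g+O(g^{9/10}).\]

Suppose that a third edge joins two edges $xa$ and $yb$ of the same color, where $a$ is a parent of $x$ and $b$ is a parent of $y$. Then $\psi(x)=\psi(y)$ and $\psi(a)=\psi(b)$. As $\psi$ is proper, the third edge is $xb$ or $ya$. By symmetry we may assume that it is $xb$, and so $b\ne a$. If $b$ precedes $x$, then $a$ and $b$ are partners, contradicting $\psi(a)=\psi(b)$. Otherwise $b\notin U$ and $x$ is a parent of $b$, which is a parent of $y$, contradicting $\psi(x)=\psi(y)$. Hence the edge coloring is injective.
\end{proof}

\section{Oriented colorings of graphs of bounded genus}
\label{sec:oriented}

In this section we deduce Theorem \ref{thm:oriented} from Lemma \ref{lem:order}. We keep the subgraph on $U$ as it is, add a few randomly joined vertices, and map the rest of the graph greedily to the added vertices.

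\begin{proof}[Proof of Theorem \ref{thm:oriented}]
Let $g$ be large, and fix an orientation $\vec G$ of $G$. Apply Lemma \ref{lem:order} with $d=\lfloor\frac12\log_2g\rfloor$. Form an oriented graph $T$ from $\vec G[U]$ by adding a set $C$ of $\lceil g^{2/3}\rceil$ new vertices and joining each of them to every other vertex. The new edges are oriented uniformly and independently at random. Then
\[|V(T)|\le\frac{24g}{d}+\lceil g^{2/3}\rceil\le\frac{50\,g}{\log_2g}<g.\]
We claim that with positive probability $T$ has the following property.
\begin{itemize}
\item[$(*)$] For all $A,B,F\subseteq V(T)$ with $A\cap B=\emptyset$, $|A\cup B|\le d$, and $|F|\le d^3$, some $z\in C\setminus(A\cup B\cup F)$ has an arc from every vertex of $A$ and an arc to every vertex of $B$.
\end{itemize}
There are at most $g^{3d^3}$ triples $(A,B,F)$. For each triple there are at least $\frac12g^{2/3}$ candidates $z$. Each candidate succeeds with probability at least $2^{-d}\ge g^{-1/2}$, and different candidates depend on disjoint sets of edges. So $(*)$ fails with probability at most
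\[g^{3d^3}\left(1-g^{-1/2}\right)^{\frac12g^{2/3}}\le\exp\left(3d^3\log g-\tfrac12g^{1/6}\right)<1.\]
Fix $T$ satisfying $(*)$.

We define $\phi:V(G)\to V(T)$ along the order so that, on the vertices mapped so far, $\phi$ preserves arcs and gives partners distinct images. Begin with the identity on $U$. For the next vertex $v$, let $A$ be the image of the parents of $v$ with an arc to $v$, let $B$ be the image of its other parents, and let $F$ be the image of its earlier partners. Any two parents of $v$ are partners, so $A\cap B=\emptyset$. Lemma \ref{lem:order} gives $|A\cup B|\le d$ and $|F|\le d^3$. Let $\phi(v)$ be the vertex $z$ supplied by $(*)$. This preserves the arcs between $v$ and its parents, and $z\notin F$, so both requirements continue to hold.

At the end, $\phi$ is an oriented coloring of $\vec G$ with at most $|V(T)|\le50g/\log_2g$ colors.
\end{proof}

\section{Conclusion}

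By Theorems \ref{thm:Clow} and \ref{thm:oriented}, the maximum oriented chromatic number of a graph of Euler genus at most $g$ is $\Theta(g/\log g)$. In particular, the least exponent sought in \cite[Question 6.3]{BCX} is exactly $1$. The $2$-dipath chromatic number is at most the oriented chromatic number, so it is $o(g)$, which answers \cite[Question 6.4]{BCX} affirmatively. We have not tried to optimize the constant $50$.

\begin{question}
Is the maximum oriented chromatic number of a graph of Euler genus at most $g$ asymptotic to $cg/\log_2g$ for some constant $c$? If so, what is $c$?
\end{question}

In Theorem \ref{thm:degen}, the factor $d^2$ is needed for $K_{d+1}$, and the factor $\log\Delta$ is needed for subdivided cliques \cite{BCX}. We do not know whether their product is needed.

\begin{question}
Is there a constant $c>0$ such that, for every $d\ge2$ and all sufficiently large $\Delta$, some $d$-degenerate graph $G$ of maximum degree $\Delta$ has $\chinj(G)\ge cd^2\log\Delta$?
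\end{question}

\end{document}
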